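# Attention coresets with the exact dependence on the query radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the size of an unweighted subset of key–value pairs that approximates softmax attention to error $\varepsilon$ for all queries of norm at most $\rho\ge1$. For small $\varepsilon$, the optimal size is
$$e^{\rho}\min\{\sqrt{d_k+d_v}/\varepsilon,\ 1/\varepsilon^2\}$$
up to a factor that is bounded independently of $\rho$. This factor is a constant whenever $1/\varepsilon$ is polynomial in the dimension. The result improves all three upper bounds in Cohen's main theorem and gives the first lower bound with a factor $\sqrt{d_k}$. We also show that the Gaussian kernel on $\mathbb R^d$ has discrepancy $O(\sqrt{d\log 2d})$, and we improve the Phillips–Tai bound for Gaussian density coresets.

## 1. Introduction

An *instance* consists of keys $k_1,\dots,k_n\in\mathbb R^{d_k}$ and values $v_1,\dots,v_n\in\mathbb R^{d_v}$ with $|k_i|\le1$, $|v_i|\le1$ and $\sum_i k_i=0$. For nonempty $S\subseteq[n]$ put
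$$\operatorname{Attn}_S(q)=\frac{\sum_{i\in S}e^{\langle q,k_i\rangle}v_i}{\sum_{i\in S}e^{\langle q,k_i\rangle}},\qquad \operatorname{Attn}=\operatorname{Attn}_{[n]}.$$
The set $S$ is an *$\varepsilon$-coreset* if $|\operatorname{Attn}_S(q)-\operatorname{Attn}(q)|\le\varepsilon$ for all $|q|\le\rho$. Let $s^*=s^*(d_k,d_v,\rho,\varepsilon)$ be the least $s$ such that every instance has an $\varepsilon$-coreset of size at most $s$.

Throughout, $\rho\ge1$, $|\cdot|$ is the Euclidean norm, and $c,C$ denote positive absolute constants that may change between occurrences.

### Previous results

Liberty, Andoni and Kleiner [LAK] proved $s^*=O(\sqrt d\,\rho^{1/2+o(1)}e^\rho/\varepsilon)$ for $d_k=d_v=d$. The best upper bound we know of is Cohen's [Co, Theorem 1.1]:
$$s^*\le C\min\left\{\frac{e^\rho\sqrt{d_v+d_k\log(1+\rho)}}{\varepsilon},\quad \frac{e^{2\rho}}{\varepsilon^2},\quad \frac{F(d_k,d_v)\,e^\rho}{\varepsilon}\right\}.\tag{1}$$
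The factor $F$ comes from Tai's theorem [Tai], and the known bound on it is at least exponential in both dimensions. The first branch is attained in randomised polynomial time with probability at least $1/2$ [Co, Theorem 1.2].

The lower bound $\Omega(e^\rho\sqrt{d_v}/\varepsilon)$ of [LAK], in the form given in [Co], requires
$$\rho\ge2,\qquad e^{-\rho}\lesssim\varepsilon\sqrt{d_v}\lesssim1,\qquad d_k\gtrsim\rho^2\Big(\rho+\log\frac1{\varepsilon\sqrt{d_v}}\Big).$$
Cohen leaves open whether any factor of $d_k$ is necessary, whether $e^\rho/\varepsilon$ is necessary in fixed dimension, and whether the second branch of (1) is tight. Chen et al. [C1, C2] give nearly tight bounds in different models, where a sketch or weighted subset need only succeed on a query fixed in advance.

### New results

**Theorem 1.** Put
$$\Lambda=\log\Big(2+\min\Big\{\rho,\ d_k,\ \frac{\log(1/\varepsilon)}{\log 2d_k}\Big\}\Big).$$
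For all $d_k,d_v\ge1$ and $\rho\ge1$:

(a) If $0<\varepsilon\le1$, then
$$s^*\le Ce^\rho\min\Big\{\frac{\sqrt{d_v+d_k\Lambda}}{\varepsilon},\ \frac1{\varepsilon^2}\Big\}.$$

(b) If $0<\varepsilon\le10^{-3}$, then
$$s^*\ge ce^\rho\min\Big\{\frac{\sqrt{d_v+d_k}}{\varepsilon},\ \frac1{\varepsilon^2}\Big\}.$$

Part (a) improves each branch of (1):

- The factor $\log(1+\rho)$ becomes a quantity bounded independently of $\rho$.
- The factor $e^{2\rho}$ becomes $e^\rho$, which gives the optimal dimension-free bound.
- The factor $F$ becomes $O(\sqrt{d_v+d_k\log 2d_k})$.

If $1/\varepsilon\le(d_k+d_v)^a$ for a fixed $a$, then $d_k\Lambda=O_a(d_k+d_v)$. In this range **the two bounds match up to a constant for every $\rho\ge1$**. They also match for all $\varepsilon\le10^{-3}$ when $d_k=O(1)$, when $\rho=O(1)$, or when $d_v\ge d_k\log 2d_k$.

**Theorem 2.** Work in real arithmetic with exponentials and square roots. A coreset of size $O(e^\rho/\varepsilon^2)$ can be found in deterministic polynomial time. If $d_k\ge\rho+\log(1/\varepsilon)$, a coreset of the size in Theorem 1(a) can be found in randomised polynomial time, with probability at least $1/2$.

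The upper bounds come from a discrepancy theorem for the Gaussian kernel $K(x,p)=e^{-|x-p|^2/2}$. Given $p_1,\dots,p_n\in\mathbb R^d$ and $w_1,\dots,w_n\in\mathbb R^\ell$ with $|w_i|\le1$, write
$$F_y(x)=\sum_i y_iK(x,p_i)w_i,\qquad B(x)=\sum_iK(x,p_i),\qquad \lambda(M)=\log\Big(2+\frac{\log M}{\log 2d}\Big).$$

**Theorem 3.** Let $M\ge1$. For each of the choices

(a) $E=32M$,  (b) $E=C(\ell+d\log 2d)$,  (c) $E=C(\ell+d\lambda(M))$,

there is $\sigma\in\{\pm1\}^n$ with
$$|F_\sigma(x)|\le\sqrt E\,\big(1+B(x)/M\big)\qquad\text{for all }x\in\mathbb R^d.\tag{2}$$
In (b) the term $B(x)/M$ may be omitted. In (b) and (c) one may also require $|\sum_i\sigma_i|\le144$.

**Corollary 4.** Any $n$ points in $\mathbb R^d$ have, for every $\varepsilon\in(0,1]$, a subset $S$ with
$$\sup_x\Big|\frac1{|S|}\sum_{i\in S}K(x,p_i)-\frac{B(x)}n\Big|\le\varepsilon,\qquad |S|\le\frac C\varepsilon\sqrt{d\min\{\log 2d,\ \lambda(1/\varepsilon)\}}.$$

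For this problem Phillips and Tai [PT] proved $O(\sqrt{d\log(1/\varepsilon)}/\varepsilon)$, and a lower bound $\Omega(\sqrt d/\varepsilon)$ for $d\le\varepsilon^{-2}$. Tai [Tai] proved $O_d(1/\varepsilon)$. Karnin–Liberty [KaL] and Bozzai–Rothvoss [BR] obtained improvements for bounded domains or fixed dimension. Corollary 4 matches the lower bound, with no assumption on the diameter, when $\sqrt d\le1/\varepsilon\le d^{O(1)}$.

**What remains open.** When $\varepsilon$ is superpolynomially small, a gap of at most $\sqrt\Lambda$ remains in Theorem 1. We do not prove that the Gaussian kernel always has discrepancy $O(\sqrt d)$. Our lower bounds use the fact that coresets are unweighted, and do not apply to general sketches.

## 2. Cited tools

**Fact A** (Kyng–Luh–Song [KLS], building on Marcus–Spielman–Srivastava [MSS]). For any vectors $u_1,\dots,u_n$ there are signs with
$$\Big\|\sum_i\sigma_iu_iu_i^{\mathsf T}\Big\|\le4\Big\|\sum_i|u_i|^2u_iu_i^{\mathsf T}\Big\|^{1/2}.$$
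For rational inputs, Ezeunala and Jiang [EJ, Theorem 1.1] find such signs in deterministic polynomial time, with a larger absolute constant in place of $4$.

**Fact B** (Karingula–Lovett [KL, Lemma 1.4], a form of the argument of Guo–Fang–Lu [GFL]). Let $P$ be a finitely supported probability distribution on Euclidean space with mean zero. Suppose that, for each $i$, the total variation distance between $P$ and its translate by $6u_i$ is at most $1/3$. Then there are signs with $\sum_i\sigma_iu_i\in\operatorname{conv}(\operatorname{supp}P)$.

**Fact C** (Gaussian correlation inequality, Royen [Ro]). If $Y$ is a centred Gaussian vector and $\Omega,\Omega'$ are closed symmetric convex sets, then
$$\Pr(Y\in\Omega\cap\Omega')\ge\Pr(Y\in\Omega)\Pr(Y\in\Omega').$$

For a positive definite $n\times n$ matrix $A$ with $A_{ii}\le3$, put
$$\|a\|_*=(a^{\mathsf T}A^{-1}a)^{1/2}=\sup\{\langle a,y\rangle:y^{\mathsf T}Ay\le1\}.$$
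Call a random vector $Y$ *admissible* if $\mathbb Ee^{\langle Y,a\rangle}\le e^{60\|a\|_*^2}$ for all $a$. The Gaussian $N(0,A^{-1})$ is admissible.

**Fact D** (Gram–Schmidt walk [BDGL, Theorem 1.4]). Given vectors $u_i$ of norm at most one, one can sample signs in polynomial time so that $\mathbb Ee^{\langle\theta,\sum\sigma_iu_i\rangle}\le e^{20|\theta|^2}$ for all $\theta$. Applied to vectors with Gram matrix $A/3$, this gives an admissible sign vector.

Let $\mathcal N(T,t)$ be the least number of $\|\cdot\|_*$-balls of radius $t$ that cover $T$.

**Fact E** (Dudley's inequality [Ve, Theorem 8.1.6], applied to $T\cup\{0\}$). Let $h\ge1$. Suppose $\|a\|_*\le\kappa$ on $T$ and $\log\mathcal N(T,\kappa t)\le h\log(e/t)$ for $0<t\le1$. Then for admissible $Y$ and $s\ge0$,
$$\Pr\Big(\sup_{a\in T}|\langle Y,a\rangle|>C\kappa(\sqrt h+s)\Big)\le2e^{-s^2}.$$

## 3. The dimension-free bound

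We write the kernel sum as a bilinear form in features of $K^{1/2}$. A spectral approximation then gives an error relative to $B(x)$.

**Proof of Theorem 3(a).** The pointwise square root $K^{1/2}$ is again a Gaussian kernel. So there are unit vectors $\chi(x)$ in a Hilbert space with $\langle\chi(x),\chi(p)\rangle=K(x,p)^{1/2}$. Put
$$g_i=\chi(p_i)\otimes(1,w_i),\qquad H=MI+\sum_ig_ig_i^{\mathsf T},\qquad u_i=H^{-1/2}g_i.$$
Then $|u_i|^2\le2/M$ and $\sum_iu_iu_i^{\mathsf T}\preceq I$. Fact A, applied in the span of the $u_i$, gives signs with $\|\sum_i\sigma_iu_iu_i^{\mathsf T}\|\le4\sqrt{2/M}$.

Fix $x$ and a unit vector $u\in\mathbb R^\ell$. Let $f=\chi(x)\otimes(1,0)$ and $f'=\chi(x)\otimes(0,u)$. Both $\langle f,Hf\rangle$ and $\langle f',Hf'\rangle$ are at most $M+B(x)$. Hence
$$\langle F_\sigma(x),u\rangle=\sum_i\sigma_i\langle f,g_i\rangle\langle f',g_i\rangle=\Big\langle H^{1/2}f,\Big(\sum_i\sigma_iu_iu_i^{\mathsf T}\Big)H^{1/2}f'\Big\rangle\le4\sqrt{2/M}\,(M+B(x)).$$
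This is (2) with $E=32M$. ∎

## 4. A local balancing lemma

Banaszczyk's theorem needs all constraints to hold simultaneously with constant Gaussian probability. The next lemma, like the Lovász local lemma, needs only a union bound over the constraints that each coordinate affects.

**Lemma 5.** Let $A\succ0$ with $A_{ii}\le3$, and let $Y\sim N(0,A^{-1})$. Let $(\nu_\alpha)$ be a countable family of seminorms on $\mathbb R^n$, and put $\pi_\alpha=\Pr(\nu_\alpha(Y)>1)$. Suppose that $\pi_\alpha\le1/2$ for all $\alpha$, and that
$$\sum_\alpha\nu_\alpha(e_i)\pi_\alpha\le1\qquad\text{for all }i.$$
Then some $\sigma\in\{\pm1\}^n$ has $\nu_\alpha(\sigma)\le72$ for all $\alpha$.

**Proof.** There are finitely many signings, so it suffices to treat finite families. Adjoin the norm $\delta|y|$, with $\delta>0$ so small that its $\pi$ is at most $1/2$ and the displayed sums are at most $1.1$. Define
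$$\chi_\alpha=\min\{1,(2-\nu_\alpha)_+\},\qquad\Psi=\prod_\alpha\chi_\alpha,\qquad\Psi_\alpha=\prod_{\beta\ne\alpha}\chi_\beta,\qquad Z=\mathbb E\Psi(Y)>0.$$
The functions $\Psi$ and $\Psi_\alpha$ are continuous, even and log-concave. Let $\Phi$ be one of them. Applying Fact C to its superlevel sets and integrating gives
$$\mathbb E[\Phi(Y)1_{Y\notin\Omega}]\le\mathbb E\Phi(Y)\cdot\Pr(Y\notin\Omega)\tag{3}$$
for every closed symmetric convex $\Omega$.

Take $\Phi=\Psi_\alpha$ and $\Omega=\{\nu_\alpha\le1\}$. Since $\Psi=\Psi_\alpha$ on $\Omega$, we get $Z\ge(1-\pi_\alpha)\mathbb E\Psi_\alpha(Y)$. Therefore
$$\mathbb E[\Psi_\alpha(Y)1_{\nu_\alpha(Y)>1}]\le2\pi_\alpha Z.$$
Next take $\Phi=\Psi$ and $\Omega=\{y:|(Ay)_i|\le t\}$, and integrate (3) over $t>0$. Since $(AY)_i$ has variance $A_{ii}$,
$$\mathbb E[\Psi(Y)|(AY)_i|]\le\sqrt3\,Z.$$

Let $\gamma$ be the density of $Y$. Then $f=\gamma\Psi/Z$ is an even Lipschitz probability density, supported on the compact convex set $\Omega_0=\{y:\nu_\alpha(y)\le2\text{ for all }\alpha\}$. We have $\partial_i\gamma=-(Ay)_i\gamma$, and $|\partial_i\chi_\alpha|\le\nu_\alpha(e_i)1_{\nu_\alpha>1}$ almost everywhere. The product rule and the last two displays give
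$$\int|\partial_if|\le\sqrt3+2\sum_\alpha\nu_\alpha(e_i)\pi_\alpha\le4.$$
So $f$ and its translate by $e_i/6$ are at total variation distance at most $1/3$.

Round a sample from $f$ to the nearest point of $(6N)^{-1}\mathbb Z^n$, where $N$ is a positive integer. The resulting law has finite support and mean zero. It satisfies the same translation bounds, because rounding commutes with translation by $e_i/6$. Fact B with $u_i=e_i/36$ gives a signing such that $\sigma/36$ is within distance $\sqrt n/N$ of $\Omega_0$. One signing occurs for infinitely many $N$, and it lies in $36\,\Omega_0$. ∎

## 5. Proof of Theorem 3(b) and (c)

Let $G_{ij}=K(p_i,p_j)\langle w_i,w_j\rangle$ and
$$A=I+G+\mathbf 1\mathbf 1^{\mathsf T}.$$
Then $A\succ0$ and $A_{ii}\le3$. Adding the identity to a Gram matrix in this way is an idea from [HSSZ].

The dual formula for $\|\cdot\|_*$ gives $\|a\|_*\le|a|$ and $\|\mathbf 1\|_*\le1$. Let $\phi$ be any feature map of $K$, let $g$ be a vector in its Hilbert space, and let $u\in\mathbb R^\ell$. By the same formula and Cauchy–Schwarz,
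$$\big\|\big(\langle g,\phi(p_i)\rangle\langle u,w_i\rangle\big)_i\big\|_*\le|g|\,|u|.\tag{4}$$

For unit $u$, put $a(x,u)=(K(x,p_i)\langle u,w_i\rangle)_i$, so that $|F_y(x)|=\sup_u\langle y,a(x,u)\rangle$. Since $|\phi(x)-\phi(x')|^2=2-2K(x,x')\le|x-x'|^2$, inequality (4) gives
$$\|a(x,u)\|_*\le1,\qquad\|a(x,u)-a(x',u')\|_*\le|x-x'|+|u-u'|.$$
Thus, if $T$ is a set of vectors $a(x,u)$ with $x$ in a ball of radius $R$, the volume bound for nets gives
$$\log\mathcal N(T,t)\le d\log(1+4R/t)+\ell\log(1+4/t).\tag{5}$$

In both applications of Lemma 5 we include the seminorm $|\sum_iy_i|/2$. By Chebyshev's inequality its $\pi$ is at most $1/4$, so it contributes at most $1/8$ to each sum. It yields $|\sum_i\sigma_i|\le144$.

We also use the following packing bound. An $r$-separated set in $\mathbb R^d$ has at most $(2j+5)^d$ points in a ball of radius $(j+2)r$.

### 5.1 Proof of (b)

Let $\mathcal Z$ be a maximal $1$-separated subset of $\mathbb R^d$, and let $s\ge\sqrt{\ell+d}$. For $z\in\mathcal Z$ put
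$$\nu_z(y)=\frac1{C_1s}\sup_{|x-z|\le1}|F_y(x)|.$$
By (5) and Fact E, $\pi_z\le2e^{-s^2}$ for a suitable absolute constant $C_1\ge1$. Grouping the centres by the integer part $j$ of $(|z-p_i|-1)_+$ gives
$$\sum_z\nu_z(e_i)\le\sum_{j\ge0}(2j+5)^de^{-j^2/2}\le d!\sum_{j\ge0}e^{2j+5-j^2/2}\le Cd^d.$$
So Lemma 5 applies with $s^2=C(\ell+d\log 2d)$. The unit balls about $\mathcal Z$ cover $\mathbb R^d$, and hence $\sup_x|F_\sigma(x)|\le72C_1s$. ∎

### 5.2 Entropy of the low-density queries

For (c) we may assume $M\ge2d$. Indeed, raising $M$ to $2d$ decreases $B/M$ and changes $\lambda(M)$ by a bounded factor. Set
$$r=4\sqrt{\log M},\qquad m=\Big\lceil\frac{16\log M}{\log 2d}\Big\rceil,\qquad L=2(2d)^{1/4},\qquad h=\ell+d\log m.$$
Then $\ell+d\le h\le C(\ell+d\lambda(M))$. Call $x$ *light* if $B(x)\le M^4$.

The main observation is that $a(x,u)$ is small when $x$ is light and the nearby data lie in a thin slab away from $x$.

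**Lemma 6.** Let $x$ be light. Suppose that a unit vector $\xi$ and a number $R>0$ satisfy
$$|\langle\xi,p_i-x\rangle+R|\le R/L\qquad\text{whenever }|p_i-x|\le r.$$
Then $\|a(x,u)\|_*\le5m/R^2+M^{-2}$ for every unit $u$.

**Proof.** Since $\|a(x,u)\|_*\le1$, we may assume $5m/R^2<1$. Put $\omega=\pi/(2R)$, so that $m\omega^2\le1/2$, and let
$$\psi(t)=\cos^m(\omega t)=1+\sum_{j\ge1}c_jt^{2j}.$$
The Taylor coefficients of $\cos t$ are dominated in absolute value by those of $e^{t^2/2}$. Hence $|c_j|\le(m\omega^2/2)^j/j!$.

With $t_i=\langle\xi,p_i-x\rangle$, split $a(x,u)=a'+a''$, where
$$a'_i=(1-\psi(t_i))\,a_i(x,u),\qquad a''_i=\psi(t_i)\,a_i(x,u).$$

To bound $a'$, use the feature map $\phi(p)=K(x,p)\bigoplus_{j\ge0}(p-x)^{\otimes j}/\sqrt{j!}$ of $K$. The vector $a'$ has the form in (4) with $g=-\bigoplus_{j\ge1}c_j\sqrt{(2j)!}\,\xi^{\otimes2j}$. Since $\binom{2j}{j}\le4^j$,
$$\|a'\|_*^2\le\sum_{j\ge1}(2j)!\,c_j^2\le\sum_{j\ge1}(m\omega^2)^{2j}\le\tfrac43(m\omega^2)^2\le(5m/R^2)^2.$$

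To bound $a''$, first suppose $|p_i-x|\le r$. Then
$$|\cos\omega t_i|=|\sin\omega(t_i+R)|\le\frac{\pi}{2L}\le(2d)^{-1/4},$$
so $|\psi(t_i)|\le M^{-4}$. If instead $|p_i-x|>r$, then $K(x,p_i)\le M^{-8}$. In both cases $K(x,p_i)\psi(t_i)^2\le M^{-8}$. Therefore
$$\|a''\|_*^2\le|a''|^2\le M^{-8}B(x)\le M^{-4}.\qquad∎$$

**Lemma 7.** Let $Q$ be a ball of radius $r$, and let $T=\{a(x,u):x\in Q\text{ light},\ |u|=1\}$. Then $\log\mathcal N(T,t)\le Ch\log(e/t)$ for $0<t\le1$.

**Proof.** Two cases follow directly from (5):

- If $\log M>d^{1/4}$, then $\log 2d\le C\sqrt{\log M}$, and so $r\le Cm$.
- If $t\le2M^{-2}$, then $r\le C/t$.

Assume therefore that $\log M\le d^{1/4}$, that $t>2M^{-2}$, and that $T$ is nonempty.

Let $I$ index the points within distance $2r$ of the centre of $Q$. It includes every point within distance $r$ of any $x\in Q$. All its points are within distance $3r$ of a light point, so
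$$|I|\le M^4e^{9r^2/2}=M^{76}.$$
If $I$ is empty, then $|a(x,u)|^2\le M^{-8}B(x)\le M^{-4}$ on $T$, and one ball suffices. Otherwise let $o$ be one of the points indexed by $I$, and put
$$W=\operatorname{conv}\{\pm L(p_i-o):i\in I\}.$$

We cover $W$ by Maurey's sampling argument. Its generators have norm at most $4Lr$. Write a point of $W$ as the mean of a distribution on the generators. The average of $k=\lceil16L^2r^2\rceil$ independent samples has mean squared error at most $1$. Hence $W$ is covered by $(2|I|)^k$ Euclidean unit balls, and
$$k\log(2|I|)\le C\sqrt d\,\log^2M\le Cd.$$

Put $R_t=\sqrt{10m/t}$. Suppose that $x\in Q$ is light and $\operatorname{dist}(x-o,W)>R_t$. Separation gives a unit vector $\xi$ with
$$R:=\langle\xi,x-o\rangle>R_t+L\max_{i\in I}|\langle\xi,p_i-o\rangle|.$$
Since $\langle\xi,p_i-x\rangle+R=\langle\xi,p_i-o\rangle$, Lemma 6 applies and gives $\|a(x,u)\|_*\le t/2+M^{-2}\le t$. One ball about the origin covers all these vectors.

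The remaining $x$ lie in $e^{Cd}$ balls of radius $R_t+1$. Applying (5) to each gives
$$\log\mathcal N(T,t)\le Cd+d\log\big(1+4(R_t+1)/t\big)+\ell\log(1+4/t)\le Ch\log(e/t).\qquad∎$$

### 5.3 Localisation

Let $\mathcal Z$ now be a maximal $r$-separated subset of $\mathbb R^d$. For $z\in\mathcal Z$, let $Q_z$ be the closed ball of radius $r$ about $z$. Partition $[n]$ into the sets
$$I_{z,0}=\{i:|p_i-z|\le2r\},\qquad I_{z,j}=\{i:(j+1)r<|p_i-z|\le(j+2)r\}\quad(j\ge1).$$
For $x\in Q_z$ and $i\in I_{z,j}$ we have $jr\le|x-p_i|\le(j+3)r$. For fixed $i$ and $j$, at most $(2j+5)^d\le5^{d(j+1)}$ centres $z$ have $i\in I_{z,j}$. Define seminorms
$$V_{z,j}(y)=\sup_{x\in Q_z}\frac{\big|\sum_{i\in I_{z,j}}y_iK(x,p_i)w_i\big|}{1+B(x)/M}.$$

**Lemma 8.** There is an absolute constant $C_2\ge1$ such that, for admissible $Y$, all $s\ge\sqrt h$, and all $z,j$,
$$\Pr\big(V_{z,j}(Y)>C_22^{-j}s\big)\le6e^{-(j+1)s^2}.$$

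**Proof.** Fix $z$, and put $B_j(x)=\sum_{i\in I_{z,j}}K(x,p_i)$. Define $U_j$ like $V_{z,j}$, but with denominator $\sqrt{B_j(x)}$. Set $U_j=0$ if $I_{z,j}$ is empty.

On $Q_z$, the vector $\alpha(x)=(K(x,p_i)/\sqrt{B_j(x)})_{i\in I_{z,j}}$ satisfies
$$|\alpha(x)|\le\max_{i\in I_{z,j}}K(x,p_i)^{1/2}\le\kappa:=M^{-4j^2},\qquad|\nabla\log\alpha_i(x)|\le\tfrac32(j+3)r.$$
So the vectors $(\alpha_i(x)\langle u,w_i\rangle)_i$, extended by zero, have Euclidean norm at most $\kappa$. They are $\frac32(j+3)r\kappa$-Lipschitz in $x$ and $\kappa$-Lipschitz in $u$. Since $\|\cdot\|_*\le|\cdot|$, Fact E applies with entropy parameter
$$C\big(\ell+d\log((j+3)r^2)\big)\le C(j+1)^2M^2h.$$
It follows that
$$U_j(Y)\le C(j+1)M^{1-4j^2}s\quad\text{except with probability at most }2e^{-(j+1)s^2}.\tag{6}$$

Let $j\ge1$. Since $\sqrt B\le\sqrt M(1+B/M)$, we have $V_{z,j}\le\sqrt M\,U_j$. As $M\ge2$, the bound in (6) gives $V_{z,j}(Y)\le C2^{-j}s$, as required.

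Let $j=0$. If $x$ is not light, then
$$\frac{\sqrt{B(x)}}{1+B(x)/M}\le\frac M{\sqrt{B(x)}}\le\frac1M.$$
If $x$ is light, write the sum over $I_{z,0}$ as the full sum minus the sums over the other shells. Together these give
$$V_{z,0}(Y)\le\frac{U_0(Y)}M+\sup_{x\in Q_z\text{ light}}|F_Y(x)|+\sum_{j\ge1}V_{z,j}(Y),$$
where an empty supremum is zero. By Lemma 7 and Fact E, the middle term is at most $Cs$ except with probability $2e^{-s^2}$. The other terms are at most $Cs$ when (6) holds for all $j$. The total failure probability is at most
$$2e^{-s^2}+\sum_{j\ge0}2e^{-(j+1)s^2}\le6e^{-s^2}.\qquad∎$$

**Proof of Theorem 3(c).** Put $\nu_{z,j}=2^jV_{z,j}/(C_2s)$. Then $\nu_{z,j}(e_i)\le2^jM^{-8j^2}\le1$, and $\nu_{z,j}(e_i)=0$ unless $i\in I_{z,j}$. For $s^2=Ch$ with $C$ large, Lemma 8 gives $\pi_{z,j}\le1/2$ and
$$\sum_{z,j}\nu_{z,j}(e_i)\pi_{z,j}\le6\sum_{j\ge0}(5^de^{-s^2})^{j+1}\le\tfrac12.$$
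Lemma 5 gives a signing with all $\nu_{z,j}(\sigma)\le72$. Every $x$ lies in some $Q_z$, and then
$$\frac{|F_\sigma(x)|}{1+B(x)/M}\le\sum_{j\ge0}V_{z,j}(\sigma)\le144\,C_2s.\qquad∎$$

**Algorithmic version.** For each $j$, at most $n5^{d(j+1)}$ of the sets $I_{z,j}$ are nonempty. Apply Lemma 8 to the admissible signs from Fact D, and take a union bound over these sets. For $0<\delta\le1/2$, this shows that the signs satisfy (2) with probability at least $1-\delta$, where
$$E=C\big(\ell+d\lambda(M)+\log(n/\delta)\big).\tag{7}$$
The algorithm uses only the matrix $A$. The nets appear only in its analysis.

## 6. From signings to coresets

We use the standard halving method, adapted to the relative error in (2).

**Lemma 9.** Let $\tau,\varepsilon\in(0,1]$, $|v_i|\le1$ and $w_i=(1,v_i)/\sqrt2$. Let the function $E$ satisfy $E(tM)\le CtE(M)$ for $t,M\ge1$. Suppose that, for every $M\ge1$, each subset of at most $M/\tau$ points has a signing satisfying (2) with $E=E(M)$, where $F_\sigma$ and $B$ are summed over that subset.

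Let $M_*\ge1$ satisfy $E(M_*)\le c\varepsilon^2M_*^2$, with $c$ sufficiently small. Then there are $J\ge0$ and $S\subseteq[n]$ with $|S|\le n2^{-J}<M_*/\tau$ such that, for all $x$,
$$\Big|2^J\sum_{i\in S}K(x,p_i)(1,v_i)-\sum_{i=1}^nK(x,p_i)(1,v_i)\Big|\le\frac\varepsilon4\max\{\tau n,B(x)\}.\tag{8}$$

**Proof.** Put $M_j=\tau n2^{-j}$, and let $J$ be the first index with $M_J<M_*$. Start from $P_0=[n]$. For $j<J$, sign $P_j$ with parameter $M_j$, and let $P_{j+1}$ be the smaller sign class. Then $|P_j|\le n2^{-j}=M_j/\tau$ for all $j\le J$. Take $S=P_J$.

Let $\theta_j=\sqrt{E(M_j)}/M_j$. The growth condition on $E$ and a geometric sum give
$$\sum_{j<J}\theta_j\le C\sqrt{E(M_*)}/M_*\le\varepsilon/20.$$
Fix $x$. Let $X_j=2^j\sum_{i\in P_j}K(x,p_i)(1,v_i)$, let $b_j$ be its first coordinate, and put $\bar b=\max\{\tau n,B(x)\}$. By (2),
$$|X_{j+1}-X_j|\le\sqrt2\,\theta_j(\tau n+b_j).$$
By induction, $b_j\le2\bar b$ and $|X_j-X_0|\le3\sqrt2\,\bar b\sum_{i<j}\theta_i\le\varepsilon\bar b/4$ for all $j\le J$. ∎

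**Choice of $M_*$.** The three functions $E$ in Theorem 3 allow, respectively,
$$M_*=\frac C{\varepsilon^2},\qquad M_*=\frac{C\sqrt{\ell+d\log 2d}}\varepsilon,\qquad M_*\le\frac{C\sqrt{\ell+d\lambda(1/\varepsilon)}}\varepsilon.\tag{9}$$
The first two are immediate. For the third, differentiating in $\log M$ shows that $\lambda(tM)\le\lambda(M)+\log t$ for $t\ge1$. This gives the growth condition.

Now put $\Delta=\ell+d+d\lambda(1/\varepsilon)$ and $M_*=b\sqrt\Delta/\varepsilon$, with $b\ge1$. Since $\lambda(\sqrt d/\varepsilon)\le\lambda(1/\varepsilon)+1$,
$$\lambda(M_*)\le\lambda(1/\varepsilon)+1+\log b+\tfrac12\log(\Delta/d).$$
Using $d\log(\Delta/d)\le\Delta$, we get $E(M_*)\le C\Delta(1+\log b)$. For a large absolute constant $b$, this is at most $cb^2\Delta=c\varepsilon^2M_*^2$.

**Proof of Theorem 1(a).** We use the spherical lift from [Co]. Put $d=d_k+1$, $\ell=d_v+1$ and
$$p_i=\sqrt\rho\,\big(k_i,\sqrt{1-|k_i|^2}\big),\qquad x=(q,0)/\sqrt\rho.$$
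Then $K(x,p_i)=e^{-|x|^2/2-\rho/2}e^{\langle q,k_i\rangle}$. The prefactor does not depend on $i$, and it is at least $e^{-\rho}$ when $|q|\le\rho$. Since the keys sum to zero, Jensen's inequality gives $B(x)\ge e^{-\rho}n$.

Apply Lemma 9 with $\tau=e^{-\rho}$. Write the two vectors in (8) as $(b',y')$ and $(b,y)$. Then $|b'-b|\le\varepsilon b/4$ and $|y'-y|\le\varepsilon b/4$. In particular $b'\ge3b/4$, so $S$ is nonempty. As $|y|\le b$,
$$|\operatorname{Attn}_S(q)-\operatorname{Attn}(q)|=\Big|\frac{y'}{b'}-\frac yb\Big|\le\frac{|y'-y|+|b'-b|}{b'}\le\varepsilon.$$
The size is less than $e^\rho M_*$. The three choices in (9) give the dimension-free bound and the last two alternatives in $\Lambda$. The remaining alternative, $\log(2+\rho)$, is the first branch of (1). ∎

**Proof of Corollary 4.** Apply Lemma 9 with $\tau=1$, scalar values $v_i=0$, and the signings of Theorem 3(b) or (c). If $J=0$ there is nothing to prove. Otherwise $n2^{-J}\ge M_*/2$, and the bound on $|\sum\sigma_i|$ at each step gives $|S|\ge n2^{-J}-144$. Hence
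$$1-288/M_*\le2^J|S|/n\le1.$$
Replacing the normalisation $2^J/n$ by $1/|S|$ therefore changes the density estimate by at most $288/M_*$. This is at most $\varepsilon/2$ if the constants in (9) are large enough. Now use (8) and $B(x)\le n$. ∎

**Proof of Theorem 2.** In Section 3, let $G'$ be the Gram matrix of the $g_i$. The $u_i$ have Gram matrix $G'(MI+G')^{-1}$, so coordinates for them can be computed in polynomial time. Round each $u_i$ to a rational vector within distance $1/(nM)$. This changes every signed sum of the matrices $u_iu_i^{\mathsf T}$ by $O(1/M)$ in operator norm. The algorithm in Fact A then gives (2) with $E=CM$, and Lemma 9 proves the first claim.

For the second claim, use (7) at step $j$ of the halving, with $\delta=1/(8M_j)$. The failure probabilities sum to at most $1/4$. Since $|P_j|\le e^\rho M_j$, we may take
$$E(M)=C\big(\ell+d\lambda(M)+\rho+\log 2M\big).$$
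The calculation after (9), with $\rho+\log(1/\varepsilon)$ added to $\Delta$, gives a coreset of size at most
$$\frac{Ce^\rho}\varepsilon\sqrt{d_v+d_k\lambda(1/\varepsilon)+\rho+\log(1/\varepsilon)}.$$
If $d_k\ge\rho+\log(1/\varepsilon)$, the last two terms are absorbed, and $\lambda(1/\varepsilon)\le\log(2+d_k)$. Among this algorithm, the deterministic one, and that of [Co, Theorem 1.2], run the one with the smallest size bound. ∎

## 7. Lower bounds

Let $h\ge1$ now denote an integer with $\eta:=\varepsilon\sqrt h\le10^{-3}$. We give two instances on which every $\varepsilon$-coreset has size at least $ce^\rho\sqrt h/\varepsilon$. The first has $(d_k,d_v)=(1,h)$, and the second has $(d_k,d_v)=(h+1,1)$.

Each instance has at most $2h$ *special* pairs and
$$N=\Big\lceil\frac{\Gamma\sqrt h}{10\varepsilon}\Big\rceil$$
*filler* pairs. Here $\Gamma=e^\rho$ in the first instance and $\Gamma=e^{\rho-1/2}$ in the second. The fillers have value $0$ and a common key, chosen so that all keys sum to zero. We have
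$$N\ge100\,\Gamma h,\qquad\frac{9\varepsilon}{\sqrt h}\le\frac\Gamma N\le\frac{10\varepsilon}{\sqrt h}.\tag{10}$$
The filler key has norm at most $2h/N\le1/(50\rho)$. In each instance, it has the same negative inner product with all the queries used below. So its weight $e^{\langle q,k\rangle}$ is a constant $\beta\in[0.9,1]$.

Let $S$ be an $\varepsilon$-coreset with $t$ special pairs and $b$ fillers. In both instances we first show $t\ge h/2$, and then show that many fillers are needed to dilute these special pairs.

### Value dimension

The special pairs have key $1\in\mathbb R$ and values $e_1,\dots,e_h$. At $q=\rho$, every coordinate of the true output equals
$$a=\frac\Gamma{h\Gamma+N\beta}\ge\frac{8\varepsilon}{\sqrt h}.$$
The output of $S$ has $t$ coordinates equal to $a'=\Gamma/(t\Gamma+b\beta)$, and its other coordinates are zero. Hence
$$(h-t)a^2+t(a'-a)^2\le\varepsilon^2\le ha^2/64.$$
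This forces $t\ge h/2$, and then $a'\le2a$. The latter says that $t\Gamma+b\beta\ge(h\Gamma+N\beta)/2$. By $t\le h$ and (10),
$$b\ge0.4N\ge ce^\rho\sqrt h/\varepsilon.$$

### Key dimension

We place the special keys at the scale of the kernel's bandwidth, as in the density lower bound of [PT]. Let $e_0,\dots,e_h$ be an orthonormal basis, and put $\mu=(2\rho)^{-1/2}$ and $\mu'=\sqrt{1-\mu^2}$. The $2h$ special pairs are
$$(\mu'e_0+\mu e_j,\ +1),\qquad(\mu'e_0-\mu e_j,\ -1),\qquad 1\le j\le h.$$
For $u=\sum_{j\ge1}u_je_j$ with $|u|\le1$, the query $q(u)=\rho(\mu'e_0+\mu u)$ has norm at most $\rho$. It gives the special pairs the weights $\Gamma e^{\pm u_j/2}$.

The true numerator is $\Gamma\sum_j2\sinh(u_j/2)$. The true denominator is even in $u$ and lies in $[0.9N,1.1N]$. So $\operatorname{Attn}(q(u))$ is odd in $u$. For $0\le u_j\le1$ we have $u_j\le2\sinh(u_j/2)\le1.1u_j$. Thus, when all $u_j\ge0$, (10) gives
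$$\frac{8\varepsilon}{\sqrt h}\sum_ju_j\le\operatorname{Attn}(q(u))\le\frac{13\varepsilon}{\sqrt h}\sum_ju_j.\tag{11}$$

Suppose $t<h/2$. Then for at least $h/2$ indices $j$, neither special pair with index $j$ is in $S$. Let $u_j=h^{-1/2}$ on these indices and $u_j=0$ elsewhere. The outputs of $S$ at $q(u)$ and $q(-u)$ are equal. By (11), the true outputs differ by at least $8\varepsilon$. This is a contradiction, so $t\ge h/2$.

Next, for $|\zeta|\le1/(2\sqrt h)$, take $u_j=2\zeta$ for all $j$ and put $g(\zeta)=\operatorname{Attn}_S(q(u))$. By (11), $|g(\zeta)|\le14\varepsilon$. If $S$ has $t_\pm$ pairs of value $\pm1$, then
$$g(\zeta)=\frac{D'(\zeta)}{D(\zeta)+b\beta},\qquad D(\zeta)=\Gamma(t_+e^\zeta+t_-e^{-\zeta}).$$
Since $D''=D$, we have $g'=D/(D+b\beta)-g^2$. The interval has length $h^{-1/2}$, so the mean value theorem gives a point where $g'\le28\eta$. At that point,
$$\frac D{D+b\beta}\le28\eta+196\varepsilon^2\le30\eta\le\frac12.$$
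Therefore
$$b\ge\frac D{60\eta}\ge\frac{\Gamma he^{-1/2}}{120\eta}\ge\frac{ce^\rho\sqrt h}\varepsilon.$$

**Proof of Theorem 1(b).** Take
$$h=\min\big\{\max\{d_v,d_k-1\},\ \lfloor(1000\varepsilon)^{-2}\rfloor\big\}.$$
One of the two instances embeds in the given dimensions, and $h\ge c\min\{d_k+d_v,\varepsilon^{-2}\}$. ∎
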